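\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Hrad}{H^1_{\rm rad}}
\newcommand{\X}{\mathcal{X}}

\title{A short proof of uniqueness and nondegeneracy of ground states to scalar field equations with the Sobolev critical exponent for high frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akahori, Ibrahim, Ikoma, Kikuchi and Nawa proved that in dimensions five and higher, the scalar field equation with one subcritical and one Sobolev critical power has a unique and nondegenerate positive radial ground state when the frequency is large. We give a short and elementary proof of this theorem. A classical monotone quantity shows that every rescaled positive radial solution lies below the Talenti function. For the linearized equation we need no decay estimate, only a sign near infinity and Fatou's lemma. A single argument yields both uniqueness and nondegeneracy, and it applies to all positive radial solutions, whatever their action.
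\end{abstract}

\section{Introduction}\label{section:1}

This paper is concerned with the equation
\begin{equation}\label{eq:main}
-\Delta u+\omega u=|u|^{p-1}u+|u|^{q-1}u\quad\text{in }\Rd,\qquad u\in H^1(\Rd,\mathbb{C}),
\end{equation}
where $d\ge3$, $\omega>0$ and $1<p<q:=\frac{d+2}{d-2}$. A \emph{ground state} is a solution which minimizes the action
\[
\mathcal{S}_\omega(u):=\frac12\|\nabla u\|_{L^2}^2+\frac\omega2\|u\|_{L^2}^2-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}-\frac1{q+1}\|u\|_{L^{q+1}}^{q+1}
\]
among all nontrivial solutions. We write $\X_\omega$ for the set of all positive radial solutions to \eqref{eq:main}. We call $\Phi\in\X_\omega$ \emph{nondegenerate in $\Hrad(\Rd)$} if the operator
\[
L_\Phi:=-\Delta+\omega-p\Phi^{p-1}-q\Phi^{q-1}
\]
has no nonzero radial $H^1$ function in its kernel. Solutions to \eqref{eq:main} are the profiles of standing waves for nonlinear Schr\"odinger and Klein--Gordon equations. Their uniqueness and nondegeneracy are needed to describe the dynamics near the ground state; see \cite{AIKN}.

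For a single subcritical power, both properties go back to Kwong \cite{Kwong}. For two powers, uniqueness can fail when $d=3$, as D\'avila, del Pino and Guerra \cite{DdPG} showed. Song and Zou \cite{SZ} recently proved uniqueness at every frequency when $d\ge5$ and both powers are subcritical. Their statement does not include \eqref{eq:main}.

For \eqref{eq:main} itself, ground states at low frequencies are treated in \cite{AIKN}. The criterion of Pucci and Serrin \cite{PS} gives uniqueness when $d\le6$ and $p\ge\frac4{d-2}$, but it is violated when $d\ge7$ and $\omega$ is large; see \cite[Appendix C]{AIIKN}. At high frequencies, uniqueness and nondegeneracy of the ground state were proved for $d\ge5$ by Akahori, Ibrahim, Ikoma, Kikuchi and Nawa \cite{AIIKN}. For $d=3,4$, we refer to Coles and Gustafson \cite{CG} and to Akahori and Murata \cite{AM1,AM2}.

Our purpose is to give a simple proof of the theorem of \cite{AIIKN}. We begin with two known facts. The first serves only to guarantee that $\X_\omega$ is not empty and to translate our result into the language of ground states.

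\begin{proposition}[\cite{ASM,ZZ} and \cite{GNN}]\label{prop:exist}
Assume $d\ge4$, $1<p<q$ and $\omega>0$. Then \eqref{eq:main} has a ground state, and every ground state belongs to $\X_\omega$ after a translation and a multiplication by a constant of modulus one.
\end{proposition}

The second is a standard statement about a single solution, with no uniformity in $\omega$. Its proof is recalled in Appendix \ref{section:A}.

\begin{proposition}\label{prop:basic}
Assume $d\ge3$, $1<p<q$ and $\omega>0$. Every $\Phi\in\X_\omega$ is smooth and satisfies $\Phi'(r)<0$ for $r=|x|>0$. Moreover, $\Phi$, $\Phi'$ and $\Phi''$ decay exponentially.
\end{proposition}

The main result is the following.

\begin{theorem}\label{thm:main}
Assume $d\ge5$ and $1<p<\frac{d+2}{d-2}$. Then there is $\omega_*>0$ such that for every $\omega>\omega_*$, the set $\X_\omega$ consists of exactly one function, and this function is nondegenerate in $\Hrad(\Rd)$. In particular, the positive radial ground state to \eqref{eq:main} is unique and nondegenerate in $\Hrad(\Rd)$.
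\end{theorem}

\begin{remark}
{\rm The last assertion is \cite[Theorem 1.1]{AIIKN}. The first is somewhat stronger, since it also excludes positive radial solutions of higher action.}
\end{remark}

Let us explain the proof and compare it with that of \cite{AIIKN}. For $\Phi\in\X_\omega$ and $M>0$, put
\begin{equation}\label{eq:scale}
T_M\Phi(x):=M^{-1}\Phi\big(M^{-\frac2{d-2}}x\big),\qquad \beta:=M^{p-q},\qquad\lambda:=\omega M^{1-p}.
\end{equation}
Then $u=T_M\Phi$ solves
\begin{equation}\label{eq:u}
-\Delta u=f(u),\qquad f(s):=s^q+\beta(s^p-\lambda s).
\end{equation}
When $M=\Phi(0)$ and $\omega$ is large, $u$ is close to the Talenti function
\[
W(x):=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-\frac{d-2}2},\qquad -\Delta W=W^q .
\]
The obstacle is that $W$ is degenerate. With $\Lambda:=\frac{d-2}2+x\cdot\nabla$, the function
\begin{equation}\label{eq:Z}
Z:=\frac2{d-2}\Lambda W=\frac{d(d-2)-|x|^2}{d(d-2)+|x|^2}\,W\qquad\text{solves}\qquad-\Delta Z=qW^{q-1}Z .
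\end{equation}
We keep the outline of \cite{AIIKN}, which has its origin in \cite{Grossi,GLP}. If the theorem fails, then a normalized difference of two solutions, or a normalized element of the kernel, converges to $Z$, and this is incompatible with Pohozaev's identity.

Most of the work in \cite{AIIKN} goes into justifying the passage to the limit. There, convergence in $\dot H^1$ is derived from the minimality of the action. A uniform decay estimate for $u$ is then obtained from an exponential barrier, the Kelvin transform and Moser's iteration. Finally, uniform energy and decay estimates are proved for the difference and for the element of the kernel. We replace these steps by two observations.
\begin{enumerate}
\item[(i)] If $M=\Phi(0)$, then $u\le W$ everywhere, for every $\omega>0$. This follows from the sign of one explicit function $H$, which also yields Pohozaev's identity.
\item[(ii)] No uniform bound at infinity is needed for the difference or the element of the kernel. Outside a fixed ball, the integrand in the relevant identity has the favorable sign, so Fatou's lemma is enough.
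\end{enumerate}

The technique behind (i) is due to Atkinson and Peletier \cite{AP1,AP2}, who bounded radial solutions by the Talenti function in critical and nearly critical problems; see also \cite{GS}. The function $H$ is also used in work on nodal solutions \cite{Tang,CW}. In \cite{CW} it is called $P_2$, and its positivity is shown by the same sign argument for another nonlinearity. A comparison with the Talenti function also occurs in the five-dimensional case of \cite{SZ}. What we add is the application of this technique to \eqref{eq:main}, observation (ii), and the joint treatment of uniqueness and nondegeneracy.

We fix some notation. The ball $\{|x|<R\}$ is denoted by $B_R$, and radial functions are identified with functions of $r=|x|$. We set
\[
\theta:=\frac{q-p}{q-1}\in(0,1),\qquad g_\lambda(s):=\theta s^p-\lambda s,\qquad G_\lambda(s):=\frac\theta{p+1}s^{p+1}-\frac\lambda2s^2 .
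\]
Thus $G_\lambda'=g_\lambda$, and $g_\lambda$ measures how far $f$ is from being scale invariant:
\begin{equation}\label{eq:fg}
\frac{d-2}2\big(qf(s)-sf'(s)\big)=2\beta g_\lambda(s).
\end{equation}

Section \ref{section:2} contains the bound $u\le W$. In Section \ref{section:3} we let $\omega\to\infty$, and in Section \ref{section:4} we prove Theorem \ref{thm:main}.

\section{Uniform decay estimate}\label{section:2}

The goal of this section is the following bound.

\begin{proposition}\label{prop:decay}
Assume $d\ge3$, $1<p<q$ and $\omega>0$. Let $\Phi\in\X_\omega$ and take $M=\Phi(0)$ in \eqref{eq:scale}. Then $\lambda<1$ and $T_M\Phi\le W$ in $\Rd$.
\end{proposition}

For $u=T_M\Phi$, with $M>0$ arbitrary for the moment, define
\[
H(r):=r^du'^2+(d-2)r^{d-1}uu'+\frac{d-2}d\,r^duf(u).
\]

\begin{lemma}\label{lem:H}
For any $\Phi\in\X_\omega$ and $M>0$, we have $H\ge0$ on $[0,\infty)$ and
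\begin{equation}\label{eq:poh}
\int_{\Rd}G_\lambda(u)\,dx=0,\qquad\text{that is,}\qquad \lambda\|u\|_{L^2}^2=\frac{2\theta}{p+1}\|u\|_{L^{p+1}}^{p+1}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $H$ and using $u''=-\frac{d-1}ru'-f(u)$ and \eqref{eq:fg}, we obtain
\[
H'=\frac{d-2}d\,r^du'\big(uf'(u)-qf(u)\big)=-\frac{4\beta}d\,r^du'g_\lambda(u).
\]
By Proposition \ref{prop:basic}, $H(0)=H(\infty)=0$, and $H'$ has the sign of the decreasing function $\theta u^{p-1}-\lambda$. Hence $H$ first increases and then decreases, so $H\ge0$. Integrating $H'$ over $(0,\infty)$ gives
\[
0=\int_0^\infty r^d\big(G_\lambda(u)\big)'\,dr=-d\int_0^\infty G_\lambda(u)\,r^{d-1}\,dr.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Now $0<u\le u(0)=1$, so \eqref{eq:poh} gives $\lambda\le\frac{2\theta}{p+1}<1$. Consequently $-u''(0)=f(1)/d>1/d$. The function $\phi:=u^{-\frac2{d-2}}$ satisfies
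\[
\Big(\frac{\phi'}r\Big)'=\frac2{d-2}\,u^{-\frac d{d-2}}\Big(\frac d{d-2}\frac{u'^2}{ru}+d\,\frac{u'}{r^2}+\frac{f(u)}r\Big)
=\frac{2d}{(d-2)^2}\,\frac{H}{r^{d+1}u^{\frac{2d-2}{d-2}}}\ge0 .
\]
Therefore $\phi'(r)/r\ge\phi''(0)=-\frac2{d-2}u''(0)>\frac2{d(d-2)}$. Since $\phi(0)=1$, integration gives $\phi(r)\ge1+\frac{r^2}{d(d-2)}$, which is $u\le W$.
\end{proof}

\section{Convergence as $\omega\to\infty$}\label{section:3}

From now on $d\ge5$, so that $W\in L^2(\Rd)$. We define $\lambda_*>0$ by
\begin{equation}\label{eq:lstar}
\int_{\Rd}G_{\lambda_*}(W)\,dx=0,\qquad\text{that is,}\qquad\lambda_*\|W\|_{L^2}^2=\frac{2\theta}{p+1}\|W\|_{L^{p+1}}^{p+1}.
\end{equation}

\begin{proposition}\label{prop:conv}
Assume $d\ge5$ and $1<p<q$. Let $\omega_n\to\infty$ and $\Phi_n\in\X_{\omega_n}$. Put $M_n:=\Phi_n(0)$ and $u_n:=T_{M_n}\Phi_n$, and define $\beta_n$, $\lambda_n$ by \eqref{eq:scale}. Then
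\[
\beta_n\to0,\qquad u_n\to W\ \text{ locally uniformly},\qquad\lambda_n\to\lambda_* .
\]
\end{proposition}

We use continuous dependence for the radial initial value problem in the following form.

\begin{lemma}\label{lem:ode}
Let $A,\varepsilon\ge0$, and let $y\in C^2(\Rd)$ be radial with $|\Delta y|\le A|y|+\varepsilon$ in $B_R$. Then $|y|\le(|y(0)|+\varepsilon R^2)e^{AR^2}$ in $B_R$.
\end{lemma}

\begin{proof}
Apply Gronwall's inequality to
\[
y(r)=y(0)+\frac1{d-2}\int_0^rs\big(1-(s/r)^{d-2}\big)\Delta y(s)\,ds.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
Since $\lambda_n<1$, we have $M_n^{p-1}>\omega_n\to\infty$, and so $\beta_n\to0$. As $u_n$ and $W$ take values in $(0,1]$, we also have $|\Delta(u_n-W)|\le q|u_n-W|+\beta_n$. By Lemma \ref{lem:ode} and $u_n(0)=W(0)$, it follows that $u_n\to W$ locally uniformly. Finally, $u_n\le W$ allows us to use dominated convergence in \eqref{eq:poh}, which gives $\lambda_n\to\lambda_*$.
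\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{section:4}

Suppose that the theorem is false. Since $\X_\omega\ne\emptyset$, there are $\omega_n\to\infty$ and $\Phi_n,\Psi_n\in\X_{\omega_n}$ with $\Phi_n(0)\le\Psi_n(0)$ such that, for each $n$, either
\begin{enumerate}
\item[(a)] $\Phi_n\ne\Psi_n$, or
\item[(b)] $\Phi_n=\Psi_n$ and this solution is degenerate in $\Hrad(\Rd)$.
\end{enumerate}
Let $M_n,u_n,\beta_n,\lambda_n$ be as in Proposition \ref{prop:conv}, and put $v_n:=T_{M_n}\Psi_n$. Then $u_n$ and $v_n$ solve \eqref{eq:u} with the same nonlinearity $f_n$, and both satisfy \eqref{eq:poh} with $\lambda=\lambda_n$.

By Proposition \ref{prop:conv}, both $\omega_n\Phi_n(0)^{1-p}$ and $\omega_n\Psi_n(0)^{1-p}$ tend to $\lambda_*>0$. Hence $1\le\mu_n:=\Psi_n(0)/\Phi_n(0)\to1$. Since
\[
v_n(x)=\mu_n\,\big(T_{\Psi_n(0)}\Psi_n\big)\big(\mu_n^{\frac2{d-2}}x\big),
\]
Propositions \ref{prop:decay} and \ref{prop:conv} show that $v_n\le\mu_nW$ and $v_n\to W$ locally uniformly. Discarding finitely many $n$, we may thus assume
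\begin{equation}\label{eq:bounds}
0<u_n,v_n\le2W,\qquad\lambda_n\ge\lambda_*/2 .
\end{equation}
Define
\[
V_n:=\int_0^1f_n'\big((1-t)u_n+tv_n\big)\,dt,\qquad k_n:=\int_0^1g_{\lambda_n}\big((1-t)u_n+tv_n\big)\,dt .
\]
These functions are bounded uniformly in $n$, and
\begin{equation}\label{eq:Vk}
V_n\to qW^{q-1},\qquad k_n\to g_{\lambda_*}(W)\qquad\text{locally uniformly.}
\end{equation}
The next lemma puts the two cases on the same footing.

\begin{lemma}\label{lem:z}
For each $n$, there is a real radial function $z_n\in H^1(\Rd)\cap C^2(\Rd)$ such that
\begin{equation}\label{eq:z}
-\Delta z_n=V_nz_n,\qquad\int_{\Rd}k_nz_n\,dx=0,\qquad z_n(0)=1 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find $z_n\not\equiv0$ with the first two properties. Indeed, Lemma \ref{lem:ode} then shows that $z_n(0)\ne0$, and we can normalize.

In case (a), take $z_n:=v_n-u_n$. Then $V_nz_n=f_n(v_n)-f_n(u_n)$ and $k_nz_n=G_{\lambda_n}(v_n)-G_{\lambda_n}(u_n)$. The two properties follow from \eqref{eq:u} and \eqref{eq:poh}.

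In case (b), we have $V_n=f_n'(u_n)$ and $k_n=g_{\lambda_n}(u_n)$. Since $L_{\Phi_n}$ has real coefficients, its kernel contains a real radial $H^1$ function $\varphi_n\not\equiv0$, which is smooth by elliptic regularity. Then $z_n(x):=\varphi_n(M_n^{-2/(d-2)}x)$ solves $-\Delta z_n=V_nz_n$. From \eqref{eq:u} we get $(-\Delta-V_n)(x\cdot\nabla u_n)=2f_n(u_n)$, so \eqref{eq:fg} gives
\[
(-\Delta-V_n)\Lambda u_n=\frac{d-2}2\big(qf_n(u_n)-u_nf_n'(u_n)\big)=2\beta_nk_n .
\]
By Proposition \ref{prop:basic}, $\Lambda u_n\in H^1(\Rd)$. Testing this equation with $z_n$, and the equation for $z_n$ with $\Lambda u_n$, we obtain $\int_{\Rd}k_nz_n\,dx=0$.
\end{proof}

\begin{lemma}\label{lem:sign}
We have $z_n\to Z$ locally uniformly. Moreover, there is $R>0$ such that $k_nz_n\ge0$ outside $B_R$ for all large $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:Z} and \eqref{eq:z}, the difference $z_n-Z$ vanishes at the origin and satisfies
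\[
-\Delta(z_n-Z)=V_n(z_n-Z)+(V_n-qW^{q-1})Z .
\]
The convergence therefore follows from \eqref{eq:Vk} and Lemma \ref{lem:ode}.

Since $W^{q-1}=O(|x|^{-4})$, we can fix $R>\sqrt{d(d-2)}$ such that
\[
p(2W)^{p-1}\le\lambda_*/2\quad\text{and}\quad q(2W)^{q-1}\le|x|^{-2}\qquad\text{for }|x|\ge R .
\]
Recall that $f_n'(s)=qs^{q-1}+\beta_n(ps^{p-1}-\lambda_n)$ and $\theta<p$. Hence \eqref{eq:bounds} gives
\[
k_n\le0\quad\text{and}\quad V_n\le|x|^{-2}\qquad\text{for }|x|\ge R .
\]
As $Z(R)<0$, we have $z_n(R)<0$ for large $n$. For such $n$, the function $\zeta$ equal to $\max\{z_n,0\}$ outside $B_R$ and to $0$ in $B_R$ belongs to $H^1(\Rd)$. Testing the equation for $z_n$ with $\zeta$ and using Hardy's inequality, we find
\[
\int_{\Rd}|\nabla\zeta|^2\,dx=\int_{\Rd}V_n\zeta^2\,dx\le\int_{\Rd}\frac{\zeta^2}{|x|^2}\,dx\le\frac4{(d-2)^2}\int_{\Rd}|\nabla\zeta|^2\,dx .
\]
Since $d\ge5$, this forces $\zeta=0$. Thus $z_n\le0$ and $k_n\le0$ outside $B_R$.
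\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:Vk} and Lemma \ref{lem:sign}, $k_nz_n$ converges to $g_{\lambda_*}(W)Z$ locally uniformly, and it is nonnegative outside $B_R$ for large $n$. Fatou's lemma and \eqref{eq:z} give
\[
\int_{\Rd}g_{\lambda_*}(W)Z\,dx\le\liminf_{n\to\infty}\int_{\Rd}k_nz_n\,dx=0 .
\]
On the other hand, $g_{\lambda_*}(W)Z=g_{\lambda_*}(W)W+\frac2{d-2}\,x\cdot\nabla\big(G_{\lambda_*}(W)\big)$. We integrate the last term by parts. There is no boundary term, because $r^dG_{\lambda_*}(W)=O(r^{4-d})$. Using \eqref{eq:lstar}, we obtain
\begin{align*}
\int_{\Rd}g_{\lambda_*}(W)Z\,dx
&=\theta\|W\|_{L^{p+1}}^{p+1}-\lambda_*\|W\|_{L^2}^2-\frac{2d}{d-2}\int_{\Rd}G_{\lambda_*}(W)\,dx\\
&=\theta\,\frac{p-1}{p+1}\,\|W\|_{L^{p+1}}^{p+1}>0 .
\end{align*}
This contradiction shows that for large $\omega$, the set $\X_\omega$ has a single element, and that this element is nondegenerate in $\Hrad(\Rd)$. By Proposition \ref{prop:exist}, it is the positive radial ground state.
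\end{proof}

\appendix

\section{Basic properties of radial solutions}\label{section:A}

For completeness, we recall the classical proof of Proposition \ref{prop:basic} (cf.\ \cite{BL}). By the Brezis--Kato theorem \cite{BK}, an $H^1$ solution to \eqref{eq:main} lies in $L^s_{\rm loc}$ for all $s<\infty$. Elliptic regularity and positivity then show that $\Phi$ is smooth. Being a radial $H^1$ function, $\Phi$ tends to $0$ at infinity.

Put $h(s):=s^p+s^q-\omega s$ and $\delta:=\sqrt{\omega/2}$. For large $r$ we have $(-\Delta+\delta^2)\Phi\le0\le(-\Delta+\delta^2)e^{-\delta r}$, so $\Phi\le Ce^{-\delta r}$ by the maximum principle. Since $(r^{d-1}\Phi')'=-r^{d-1}h(\Phi)$, the function $r^{d-1}\Phi'$ converges exponentially fast to a limit. This limit is $0$, because $\Phi$ decays exponentially. Hence $\Phi'$ decays exponentially, and by the equation so does $\Phi''$.

Finally, $E:=\frac12\Phi'^2+\int_0^\Phi h(s)\,ds$ satisfies $E'=-\frac{d-1}r\Phi'^2\le0$ and $E(\infty)=0$, so $E\ge0$. At any $r\ge0$ with $\Phi'(r)=0$, we therefore have $\Phi h(\Phi)>2\int_0^\Phi h(s)\,ds\ge0$, and hence $\Phi''(r)<0$. It follows that $\Phi'$ is negative for small $r>0$ and has no first positive zero. \qed

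\begin{thebibliography}{99}

\bibitem{AIIKN} T. Akahori, S. Ibrahim, N. Ikoma, H. Kikuchi and H. Nawa, Uniqueness and nondegeneracy of ground states to nonlinear scalar field equations involving the Sobolev critical exponent in their nonlinearities for high frequencies, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1801.08696.

\bibitem{AIKN} T. Akahori, S. Ibrahim, H. Kikuchi and H. Nawa, Global dynamics above the ground state energy for the combined power-type nonlinear Schr\"odinger equations with energy-critical growth at low frequencies, Mem. Amer. Math. Soc. 272 (2021).

\bibitem{AM1} T. Akahori and M. Murata, Uniqueness of ground states for combined power-type nonlinear scalar field equations involving the Sobolev critical exponent and a large frequency parameter in three and four dimensions, arXiv:2105.02490.

\bibitem{AM2} T. Akahori and M. Murata, Nondegeneracy of ground states for nonlinear scalar field equations involving the Sobolev-critical exponent at high frequencies in three and four dimensions, arXiv:2203.13473.

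\bibitem{ASM} C. O. Alves, M. A. S. Souto and M. Montenegro, Existence of a ground state solution for a nonlinear scalar field equation with critical growth, Calc. Var. Partial Differential Equations 43 (2012), 537--554.

\bibitem{AP1} F. V. Atkinson and L. A. Peletier, Emden--Fowler equations involving critical exponents, Nonlinear Anal. 10 (1986), 755--776.

\bibitem{AP2} F. V. Atkinson and L. A. Peletier, Elliptic equations with nearly critical growth, J. Differential Equations 70 (1987), 349--365.

\bibitem{BL} H. Berestycki and P.-L. Lions, Nonlinear scalar field equations, I, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BK} H. Brezis and T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{CW} Z. Cheng and S. Wang, Uniqueness and radial nondegeneracy of nodal states for a mixed-power scalar field equation, arXiv:2610.38347.

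\bibitem{CG} M. Coles and S. Gustafson, Solitary waves and dynamics for subcritical perturbations of energy critical NLS, Publ. Res. Inst. Math. Sci. 56 (2020), 647--699.

\bibitem{DdPG} J. D\'avila, M. del Pino and I. Guerra, Non-uniqueness of positive ground states of non-linear Schr\"odinger equations, Proc. London Math. Soc. 106 (2013), 318--344.

\bibitem{GS} F. Gazzola and J. Serrin, Asymptotic behavior of ground states of quasilinear elliptic problems with two vanishing parameters, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 477--504.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb{R}^n$, Adv. Math. Suppl. Stud. 7A (1981), 369--402.

\bibitem{Grossi} M. Grossi, A uniqueness result for a semilinear elliptic equation in symmetric domains, Adv. Differential Equations 5 (2000), 193--212.

\bibitem{GLP} M. Grossi, C.-S. Lin and S. Prashanth, A uniqueness result for a Neumann problem involving the critical Sobolev exponent, Math. Ann. 325 (2003), 643--664.

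\bibitem{Kwong} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb{R}^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{PS} P. Pucci and J. Serrin, Uniqueness of ground states for quasilinear elliptic operators, Indiana Univ. Math. J. 47 (1998), 501--528.

\bibitem{SZ} L. Song and W. Zou, Uniqueness of positive solutions of double-power nonlinear stationary Schr\"odinger equations: the fixed frequency case and the fixed mass case, arXiv:2609.15882.

\bibitem{Tang} M. Tang, Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\mathbb{R}^n$, $n\ge3$, Invent. Math. (2026).

\bibitem{ZZ} J. Zhang and W. Zou, A Berestycki--Lions theorem revisited, Commun. Contemp. Math. 14 (2012), 1250033.

\end{thebibliography}

\end{document}
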